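\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tv}{\operatorname{tv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}{\mathfrak h}
\renewcommand{\phi}{\varphi}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}{{\sc Corollary}}
\newtheorem{mainprop}{{\sc Proposition}}
\newtheorem{maindefin}{{\sc Definition}}
\newtheorem{lem}{{\sc Lemma}}

\title[Large deviations of complete intersections]
{Large deviations of empirical measures of complete intersections}
\author{Claude}
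\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an LDP (large deviations principle) for the empirical measure of the common zeros of $n$ random sections of $\ocal(N)$ on a projective manifold of any dimension $n$. The ensembles are the volume forms which norms of Chow forms define on the space of quantitatively transverse complete intersections. The speed is $N^{n+1}$, and the rate function is the one found by Zeitouni and Zelditch on curves, with the pluricomplex energy in place of the Green's energy. For $n$ independent Gaussian sections we obtain explicit upper and lower rates, which are finite exactly at the measures of finite energy and agree on an infinite dimensional family. We also obtain an exact hole exponent for Kostlan systems and, on the product of a curve with any manifold, a full LDP for the projection of the Gaussian zeros to the curve. The main step is a sharp bound for the critical negative moment of the resultant.
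\end{abstract}

\maketitle

\tableofcontents

Zeitouni and Zelditch \cite{ZZ} showed that the empirical measure of the zeros of a Gaussian random polynomial of degree $N$ satisfies an LDP (large deviations principle) with speed $N^2$. Up to an additive constant, the rate function is
\begin{equation}\label{ZZRATE}
-\frac12\iint G(z,w)\,d\mu(z)\,d\mu(w)+\sup_{z\in K}\int G(z,w)\,d\mu(w),
\end{equation}
where $G$ is a Green's function and $K$ is the support of the measure defining the inner product. Zelditch \cite{Z} carried the theorem over to Riemann surfaces of any genus, for volume forms of Fubini--Study type on the space of divisors. Both proofs read the rate function off a formula for the joint probability current of the zeros. It is asked in \cite{ZZ} whether there is such a theorem for the common zeros of $n$ sections in dimension $n$. These zeros form very special configurations, and the one-dimensional method breaks down. Shiffman, Zelditch and Zrebiec \cite{SZZ} also ask for large deviations of common zeros, and for exact rates of hole probabilities. In this article we prove such an LDP on every projective manifold.

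Let $X\subset\CP^M$ be a connected projective manifold of dimension $n$ and degree $b$. Let $L=\ocal(1)|_X$, and let $h$ be a smooth Hermitian metric on $L$ whose Chern form $\omega$ is K\"ahler. Put
$$V_N=H^0(X,L^N),\qquad d=\dim V_N,\qquad D=bN^n,\qquad a_N=Nd .$$
Thus $d=D/n!+O(N^{n-1})$ and $a_N\sim bN^{n+1}/n!$. A general system $s=(s_1,\dots,s_n)\in V_N^n$ has $D$ simple zeros $\zeta_1,\dots,\zeta_D$. They depend only on the span $W$ of $s$, a point of the Grassmannian $\mathrm{Gr}(n,V_N)$. The empirical measure
$$\mu_s=\mu_W=\frac1D\sum_{j=1}^D\delta_{\zeta_j}$$
lies in the compact space $\mcal(X)$ of probability measures on $X$.

Let $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and let $\hcal$ be the set of $v\in C^\infty(X)$ with $\omega_v:=\omega+dd^cv>0$. The Monge--Amp\`ere measure and energy of $v$ are
$$\MA(v)=\frac{\omega_v^n}{b},\qquad \ecal(v)=\frac1{(n+1)b}\sum_{j=0}^n\int_Xv\,\omega_v^j\wedge\omega^{n-j},$$
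and we write $\mu_\omega=\MA(0)$. The pluricomplex energy \cite{BBGZ} of $\mu\in\mcal(X)$ is
$$\ecal^*(\mu)=\sup_{v\in\hcal}\Big(\ecal(v)-\int_Xv\,d\mu\Big).$$
For $n=1$ it is $b$ times the first term of \eqref{ZZRATE}. The analogue of the Green's potential lives on the dual projective space $\check{\mathbb P}^M$, whose points we represent by linear forms $\xi$ of norm one:
$$U^\mu(\xi)=\int_X\log|\xi(z)|_h^2\,d\mu(z).$$

\begin{maindefin}
For a compact set $K\subset\check{\mathbb P}^M$ and a continuous function $q$ on $K$, put
$$I^{q,K}(\mu)=\ecal^*(\mu)+\sup_K\,(U^\mu-q).$$
\end{maindefin}

Our main result concerns the two kinds of ensembles in Definition \ref{ENS} below.

\begin{maintheo}\label{LD}
{\rm (I)} In the height ensemble, $\mu_W$ satisfies an LDP on $\mcal(X)$ with speed $a_N$ and rate function $\ecal^*$.

{\rm (II)} Let $(q,\nu)$ satisfy \eqref{BM} and \eqref{REG}, and let $K=\operatorname{supp}\nu$. In the Chow--Fubini--Study ensemble of $(q,\nu)$, $\mu_W$ satisfies an LDP with speed $a_N$ and rate function $I^{q,K}-\inf I^{q,K}$. This function is convex and has a unique zero.
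\end{maintheo}

Two facts take the place of the tools available on a curve.
\begin{itemize}
\item Most configurations are not complete intersections, but every measure of finite energy is a Monge--Amp\`ere measure \cite{BBGZ}. This gives the lower bound.
\item In place of the joint probability current we use the resultant. We bound its critical negative moment (Theorem \ref{MOM}), and this one estimate gives the upper bound at all measures at once.
\end{itemize}

\subsection{The height ensemble and the Chow--Fubini--Study ensembles}

For $v\in\hcal$ define a Hermitian norm on $V_N$ by
$$\|s\|_v^2=d\int_X|s|^2_{h^N}\,e^{-Nv}\,\MA(v).$$
Let $\lambda_v$ be the Lebesgue measure for which $d\gamma_v=e^{-\|s\|_v^2}d\lambda_v$ is a probability measure. We drop the subscript when $v=0$. Let $dW$ be the probability measure on $\mathrm{Gr}(n,V_N)$ which is invariant under the unitary group of $\|\cdot\|$.

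The {\it resultant} $R$ is the Chow form of $X$ in the embedding by $V_N$ \cite[Ch.~3]{GKZ}. It is a polynomial on $V_N^{n+1}$ which vanishes exactly at the tuples with a common zero, and $R(Ac)=(\det A)^DR(c)$ for $A\in GL_{n+1}$. We normalize it by
\begin{equation}\label{NORM}
\int\log|R|^2\,d\gamma^{n+1}=0 .
\end{equation}
If $s\in V_N^n$ has $D$ simple zeros, then $R(\cdot,s)$ has degree $D$ and vanishes on $D$ distinct hyperplanes. Hence there are lifts $\hat\zeta_j\in\C^{M+1}$ of the zeros with
\begin{equation}\label{POISSON}
R(s_0,s)=\prod_{j=1}^Ds_0(\hat\zeta_j),\qquad s_0\in V_N .
\end{equation}
The Chow form of the zero set is $\Ch_s(\xi)=\prod_j\xi(\hat\zeta_j)$. It is defined up to a factor of modulus one. We write $\Ch_W$ when $s$ is an orthonormal basis of $W$. We measure it in either of the following ways:
\begin{equation}\label{CHNORMS}
\|\Ch_s\|_h^2=\prod_{j=1}^D|\hat\zeta_j|_h^2,\qquad
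\|\Ch_s\|_{q,\nu}^2=\int|\Ch_s(\xi)|^2e^{-Dq(\xi)}\,d\nu(\xi).
\end{equation}
The first is the height of the zero set for the dual metric on $\ocal(-1)$. In the second, $\nu$ is a probability measure on $\check{\mathbb P}^M$ with support $K$. As in \cite{ZZ,Z}, we impose a Bernstein--Markov condition and a regularity condition:
\begin{equation}\label{BM}
\sup_K|P|^2e^{-kq}\le e^{o(k)}\int|P|^2e^{-kq}d\nu\quad\text{uniformly over forms $P$ of degree $k$},
\end{equation}
\begin{equation}\label{REG}
q_K:=\sup\{\psi\in \mathrm{PSH}(\check{\mathbb P}^M,\omega_{FS}):\psi\le q\text{ on }K\}\quad\text{is continuous}.
\end{equation}

Now $\Ch$ is a section of the power $D/N$ of the Pl\"ucker bundle, and the anticanonical bundle of the Grassmannian is the power $d$. So each norm in \eqref{CHNORMS} defines a volume form $\|\Ch_W\|^{-2Nd/D}dW$, which up to a constant does not depend on the inner product on $V_N$. It blows up where the zero set has positive dimension, so we remove a very thin neighborhood of the discriminant. Let $\sigma(\cdot)$ denote the least singular value and $\nabla$ the Chern connection. In the spirit of \cite{Do}, measure the transversality of $s$ by
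$$\tv(s)=\min_{z\in X}\big(|s(z)|_{h^N}+\sigma(\nabla s(z))\big).$$
Put $\eps_N=\exp(-N^{3/2})$, and let $G_N$ be the set of $W$ whose orthonormal bases satisfy $\tv(s)\ge\eps_N$. Its $dW$-measure tends to $1$ by Lemma \ref{TRANS}.

\begin{maindefin}\label{ENS}
The probability measure
$$\frac1{Z_N}\,{\bf 1}_{G_N}(W)\,\frac{dW}{\|\Ch_W\|^{2Nd/D}}$$
is called the height ensemble if the norm is $\|\cdot\|_h$, and the Chow--Fubini--Study ensemble of $(q,\nu)$ if it is $\|\cdot\|_{q,\nu}$.
\end{maindefin}

On $X=\CP^1$ a polynomial is its own Chow form. The second ensemble is then the Fubini--Study measure $\|s\|^{-2(N+1)}dW$ of \cite{ZZ}, conditioned on $G_N$, and $I^{q,K}$ is \eqref{ZZRATE} up to a constant. The first ensemble is then a Coulomb gas, as is known from work on the Mahler measure \cite{CV,SY}. In higher dimensions, $\ecal^*$ is also the rate function in Berman's LDP for determinantal point processes \cite{Be}.

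\subsection{Independent Gaussian sections}

The measure $dW$ is the law of the span of $n$ independent Gaussian sections. It is attached to the Pl\"ucker norm, which for $n\ge2$ is not a norm of the Chow form. For this ensemble, equidistribution with exponential error bounds is due to Dinh and Sibony \cite{DS}, variance asymptotics to Shiffman and Zelditch \cite{SZ}, and central limit theorems to Guo \cite{Gu}. Estimates at speed $N^{n+1}$ for a single section are in \cite{SZZ}. Exact hole exponents for a single section are in \cite{Zh} for polydiscs and in \cite{DGW} on curves. Our method gives exact rates for the full system.

For finite measures $Q_N$ on $\mcal(X)$, define the {\it local rates} $\underline I\le\overline I$ by
$$\underline I(\mu)=-\lim_{\delta\downarrow0}\limsup_{N}\frac{\log Q_N(B(\mu,\delta))}{a_N},\qquad
\overline I(\mu)=-\lim_{\delta\downarrow0}\liminf_{N}\frac{\log Q_N(B(\mu,\delta))}{a_N},$$
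where balls are taken in the Wasserstein metric. By compactness, an LDP holds if and only if the two agree \cite[\S4.1]{DZ}. If $\ecal^*(\mu)<\infty$, let $v_\mu$ be a finite energy solution of $\MA(v_\mu)=\mu$. Put
$$I_-(\mu)=\ecal^*(\mu)+\sup_{\psi\in\hcal}\int_X\psi\,d(\mu-\mu_\omega),\qquad
I_+(\mu)=n\big(\sup_Xv_\mu-\ecal(v_\mu)\big),$$
with $I_+(\mu)=\infty$ if $\ecal^*(\mu)=\infty$.

\begin{maintheo}\label{GAUSS}
The local rates of $\mu_s$ under $\gamma^n$ satisfy $I_-\le\underline I\le\overline I\le I_+$. In particular, they are finite exactly at the measures of finite pluricomplex energy. All four numbers agree at $\mu$ if $v_\mu$ is smooth and attains its maximum along a divisor in some $|L^k|$. They agree at every $\mu$ if $n=1$.
\end{maintheo}

Write $\hn_n=1+\frac12+\dots+\frac1n$. For $X=\CP^n$ with the Fubini--Study metric, $\gamma$ is the Kostlan, or $SU(n+1)$, ensemble.

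\begin{maincor}\label{BALL}
Let $0<r\le1$. The probability that all $N^n$ common zeros of $n$ independent Kostlan polynomials of degree $N$ lie in the ball $\{|z|\le r\}\subset\C^n$ is
$$\exp\Big(-\frac{n\,(\hn_n-2\log r)}{(n+1)!}\,N^{n+1}+o(N^{n+1})\Big).$$
\end{maincor}

On a curve $\Sigma$, let $I_\Sigma$ denote the common value of $I_\pm$. It is $\deg\Sigma$ times the functional \eqref{ZZRATE} with $K=\Sigma$. It also governs Gaussian systems on products.

\begin{maintheo}\label{PROD}
Let $X=\Sigma\times Y$ in the Segre embedding, with a product metric $h$, where $\Sigma$ is a curve of any genus and $Y$ is any projective manifold of dimension $n-1\ge1$. Let $\pi:X\to\Sigma$ be the projection. Under $\gamma^n$, the measure $\pi_*\mu_s$ satisfies an LDP on $\mcal(\Sigma)$ with speed $a_N$ and rate function $nI_\Sigma$.
\end{maintheo}

We do not prove a full LDP for $\mu_s$ itself under $\gamma^n$ when $n\ge2$. The exact rate remains open at those $\mu$ for which $I_-(\mu)<I_+(\mu)$.

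\subsection{Negative moments of the resultant}

All the upper bounds come from the following estimate. Put $r_N=\eps_N^5$ and
$$S_N=\big\{c\in V_N^{n+1}:\ \|c\|\le1/r_N,\ \ \dist(c,\{R=0\})\ge r_N\big\}.$$

\begin{maintheo}\label{MOM}
With the normalization \eqref{NORM}, and with $\theta_0=1/(2b\,n!)$,
$${\rm (I)}\ \int_{S_N}|R|^{-2d/D}\,d\lambda^{n+1}\le e^{o(N^{n+1})},\qquad
{\rm (II)}\ \int|R|^{-2\theta_0}\,d\gamma^{n+1}\le e^{O(N^{n+1})}.$$
\end{maintheo}

The exponent $d/D\to1/n!$ is critical, in the sense that the measure in (I) is invariant under dilations. No Gaussian weight appears in (I), and so it can be tested against the Gaussian measure of every $v\in\hcal$. We prove it by degenerating $R$ to a product of linear forms. Bounding integrability exponents by passing to initial monomials is a known device \cite{DK,dFEM}. Here we also need the size of the integral, and Berndtsson's complex Pr\'ekopa theorem \cite{Bn} controls it.

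\section{Background}

Throughout, $N$ is large. Constants $C$ do not depend on $N$, but may depend on fixed auxiliary data such as $v\in\hcal$. We write $|s(z)|$ for the $h^N$-norm, and tuples carry $\ell^2$ norms. We freely use the crude bound $\|s\|_{C^2}\le e^{CN}\|s\|$.

\subsection{Pluripotential theory}

We use the following known results.

\smallskip
(P1) \cite{Ze} For $v\in\hcal$ we have $\int|s(z)|^2d\gamma_v(s)=e^{Nv(z)}B_v(z)$, where $B_v=1+O(1/N)$ in $C^2(X)$.

\smallskip
(P2) \cite[Theorem A]{BB} For $v\in\hcal$ we have $\lambda=e^{a_N(\ecal(v)+o(1))}\lambda_v$.

\smallskip
(P3) \cite[Theorem A]{BBGZ} We have $\ecal^*(\mu)<\infty$ if and only if $\mu=\MA(v)$ for an $\omega$-psh function $v$ of finite energy. These $v$ differ by constants, and they are exactly the maximizers of $\ecal(v)-\int v\,d\mu$ among finite energy functions. The maximum is $\ecal^*(\mu)$.

\smallskip
(P4) Every $\omega$-psh function $v$ is the limit of a decreasing sequence $v_j\in\hcal$ \cite{BK}. Then $\sup v_j\to\sup v$ and $\ecal(v_j)\to\ecal(v)$. If $v$ has finite energy, then also $\MA(v_j)\to\MA(v)$ and $\int v_j\MA(v_j)\to\int v\MA(v)$ \cite[Theorem 2.17]{BEGZ}. In that case $\ecal^*(\MA(v_j))\to\ecal^*(\MA(v))$.

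\subsection{Resultants and heights}

For $s\in V_N^n$ with $D$ simple zeros, and for a continuous function $v$, put
$$H(s)=\frac1D\log\|\Ch_s\|_h^2,\qquad H_v(s)=H(s)+\int_Xv\,d\mu_s .$$
We write $H(W)$ and $H_v(W)$ for the values at an orthonormal basis of $W$. By \eqref{POISSON},
\begin{equation}\label{RH}
\log|R(s_0,s)|^2=ND\,H(s)+\sum_j\log|s_0(\zeta_j)|^2,
\end{equation}
\begin{equation}\label{GLN}
H(As)=H(s)+\tfrac1N\log|\det A|^2\qquad(A\in GL_n).
\end{equation}

If $P\neq0$ is a homogeneous polynomial of degree $k$ on a Hermitian space, and $\E$ denotes the standard Gaussian mean, then
\begin{equation}\label{SUBMEAN}
\log|P(c)|^2\le\E\log|P|^2+k\,(\log\|c\|^2+1).
\end{equation}
To see this, take $c$ to be the first vector of an orthonormal basis and use the submean inequality in the other variables. Recall that $\E\log|c_1|^2=-c_0$, where $c_0<1$ is Euler's constant.

We say that a nondegenerate centered complex Gaussian measure on $V_N$ has {\it potential} $\phi$ if $\E|s(z)|^2=e^{N\phi(z)}$. Then $\phi\in\hcal$. By (P1), the potential of $\gamma_v$ is $v+O(N^{-2})$ in $C^2$. Let $\phi_*$ be the potential of $\gamma$. If $s_1,\dots,s_n$ are independent with potentials $\phi_1,\dots,\phi_n$, the Poincar\'e--Lelong formula gives (cf.\ \cite[\S2]{SZ})
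\begin{equation}\label{EK}
\E\mu_s=b^{-1}\omega_{\phi_1}\wedge\dots\wedge\omega_{\phi_n}.
\end{equation}
If $s_0$ has potential $\phi$, then by \eqref{RH}
\begin{equation}\label{AVG}
\E_{s_0}\log|R(s_0,s)|^2=ND\,H_\phi(s)-c_0D .
\end{equation}
The next lemma is a form of the known relation between Chow norms and $\ecal$ \cite{Zg}.

\begin{lem}\label{MEAN}
If $s_0,\dots,s_n$ are independent with potential $\phi$, then
$$\E\log|R|^2=(n+1)ND\,\big(\ecal(\phi)-\ecal(\phi_*)\big).$$
\end{lem}

\begin{proof}
Start from \eqref{NORM} and change the laws of the sections one at a time. Since $|R|$ is symmetric, \eqref{EK} and \eqref{AVG} show that step $j=0,\dots,n$ adds $NDb^{-1}\int(\phi-\phi_*)\,\omega_\phi^j\wedge\omega_{\phi_*}^{n-j}$. The cocycle formula for $\ecal$ gives the sum.
\end{proof}

\begin{lem}\label{LLN}
Let $v,\psi\in\hcal$.

{\rm (i)} Uniformly in $s$,
$$H_\psi(s)\le(n+1)\ecal(v)+\int(\psi-v)\MA(v)+\frac nN\log\|s\|_v^2+o(1).$$

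{\rm (ii)} Under $\gamma_v^n$, we have $\mu_s\to\MA(v)$ and $H(s)\to n\ecal(v)+\ecal^*(\MA(v))$ in probability.
\end{lem}

\begin{proof}
By Lemma \ref{MEAN}, \eqref{EK} and \eqref{AVG}, the mean of $H_\psi$ under $\gamma_v^n$ tends to $m(\psi):=(n+1)\ecal(v)+\int(\psi-v)\MA(v)$. Apply \eqref{SUBMEAN} to $R(s_0,\cdot)$, which has degree $nD$, with the norm $\|\cdot\|_v$. Averaging over $s_0$ with respect to $\gamma_\psi$ gives (i).

The difference of the two sides of (i) is nonnegative and has mean $o(1)$ under $\gamma_v^n$. Also $N^{-1}\log\|s\|_v^2\to0$ in $L^1$. Hence $H_\psi\to m(\psi)$ in probability. The case $\psi=0$ gives the limit of $H$, by (P3). Finally $\int\psi\,d\mu_s=H_\psi-H$, and $\hcal$ spans $C^\infty(X)$.
\end{proof}

\subsection{Transversality}

\begin{lem}\label{IFT}
Let $0<\eta\le\exp(-N^{11/10})$, and let $s\in V_N^n$ satisfy $\|s\|\le1/\eta$. If $|s(z)|\le\eta^4$ and $\sigma(\nabla s(z))\ge\eta/2$, then $s$ has a zero within distance $\eta^{5/2}$ of $z$, and no other zero within distance $\eta^{9/4}$ of $z$.
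\end{lem}

\begin{proof}
Work in a fixed finite atlas which trivializes $L$. The local expression of $s$ has second derivatives at most $e^{CN}/\eta$, and its differential at $z$ has least singular value at least $e^{-CN}\eta$. By the inverse function theorem it is injective on a ball of radius $e^{-CN}\eta^2$ about $z$, and it has a zero within $e^{CN}\eta^3$ of $z$.
\end{proof}

\begin{lem}\label{TRANS}
Fix $v\in\hcal$. Let $\|s^*\|\le e^N$ and $\exp(-5N^{6/5})\le\kappa\le1$. Let $s=s^*+\kappa s'$, where $s'$ has law $\gamma_v^n$. Then $\tv(s)\ge\eps_N^{1/2}$ with probability $1-o(1)$, uniformly in $s^*$ and $\kappa$.
\end{lem}

\begin{proof}
Put $\eta=\eps_N^{1/2}$ and $F(z)=|s(z)|+\sigma(\nabla s(z))$. We restrict to the event $\|s\|\le e^{CN}$, which has probability $1-o(1)$. Let $\xi_0,\dots,\xi_n$ be linear forms such that the $\xi_i/\xi_0$ are coordinates at $z$. The sections $\xi_0^{N-1}\xi_i$ show that the $1$-jet of $s'$ at $z$ has covariance at least $e^{-CN}$. So the $1$-jet of $s$ has density at most $e^{CN}\kappa^{-2n(n+1)}$.

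The jets of size at most $e^{CN}$ with $F\le2\eta$ have volume at most $e^{CN}\eta^{2n+2}$, because some column of $\nabla s(z)$ lies within $C\eta$ of the span of the others. On the other hand, if $\min F<\eta$, then $F\le2\eta$ on a ball of volume at least $e^{-CN}\eta^{2n}$. By Fubini's theorem this has probability at most $e^{CN}\kappa^{-2n(n+1)}\eta^2=o(1)$.
\end{proof}

We shall work with the set
$$T_N=\{s\in V_N^n:\ \|s\|\le1/\eps_N,\ \ \tv(s)\ge\eps_N\}.$$
Each $s\in T_N$ has $D$ simple zeros, and by Lemma \ref{IFT}
\begin{equation}\label{LOJ}
s\in T_N,\quad\min_j\dist(z,\zeta_j)>\eps_N^{5/2}\quad\Longrightarrow\quad|s(z)|>\eps_N^4 .
\end{equation}

\section{Negative moments of the resultant: Proof of Theorem \ref{MOM}}

\subsection{Initial forms and the complex Pr\'ekopa theorem}

Let $P\ne0$ be a homogeneous polynomial of degree $k$ on a Hermitian space. For $\tau\ge0$ put
$$P^\tau(c)=\sup_{\|c'\|\le\tau}|P(c+c')|.$$
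Since $P(c')$ is a Fourier coefficient of $\vartheta\mapsto P(c+e^{i\vartheta}c')$,
\begin{equation}\label{FOURIER}
P^\tau(c)\ge\tau^k\sup_{\|c'\|=1}|P(c')|.
\end{equation}
Let $g_t$, $t\in\C^*$, be an algebraic one-parameter group which is diagonal in an orthonormal basis. There is a unique integer $e$ such that $P_t=t^{-e}P\circ g_t$ is polynomial in $t$ and $P_0\neq0$. We call $P_0$ an {\it initial form} of $P$.

\begin{lem}\label{PREKOPA}
For all $\theta>0$, $\tau\ge0$ and $t\in\C$, we have $\E\,(P_t^\tau)^{-2\theta}\le\E\,(P_0^\tau)^{-2\theta}$.
\end{lem}

\begin{proof}
Berndtsson's theorem \cite{Bn} states that if $\Phi(t,c)$ is psh on $\C\times\C^m$ and invariant under $c\mapsto e^{i\vartheta}c$, then $F(t)=-\log\int e^{-\Phi(t,c)}dc$ is subharmonic or identically $-\infty$. For $\tau>0$ apply it to the continuous psh function $\Phi=2\theta\log P_t^\tau(c)+\|c\|^2$. The function $F$ is finite by \eqref{FOURIER}. It is radial, because $g_t$ is unitary for $|t|=1$. Hence $F(t)\ge F(0)$. The case $\tau=0$ follows by monotone convergence.
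\end{proof}

It is convenient to use the normalized moment
$$\Lambda_{\theta,\tau}(P)=\E\,(P^\tau)^{-2\theta}\cdot\exp\big(\theta\,\E\log|P|^2\big).$$
It is unchanged if $P$ is multiplied by a constant or composed with an orthogonal projection.

\subsection{Degeneration of $X$ to a union of linear spaces}

Choose unitary coordinates $(y,x)\in\C^n\times\C^{M+1-n}$ such that $\{y=0\}$ meets $X$ transversally in $b$ points $[0:w_1],\dots,[0:w_b]$, with $|w_j|=1$. Let $X_t$ be the image of $X$ under $(y,x)\mapsto(y/t,x)$. Near $[0:w_j]$, the manifold $X$ is a graph over $y$. So the limit cycle of $X_t$ as $t\to0$ contains the $n$-plane
$$\Pi_j=\{[y:x_0w_j]\}.$$
These planes are distinct and the limit has degree $b$. The limit is therefore $\Pi_1+\dots+\Pi_b$.

Give the forms of degree $N$ on $\C^{M+1}$ the Kostlan norm, whose Gaussian measure has covariance $\langle Z,Z'\rangle^N$. On $(n+1)$-tuples $f$ of such forms put $P(f)=R(f|_X)$ and $(g_tf)(y,x)=f(y/t,x)$. Then $P_t=t^{-e_N}P\circ g_t$ is the Chow form of the $N$th Veronese image of $X_t$. Chow forms depend continuously on the cycle \cite[Ch.~4]{GKZ}, so
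\begin{equation}\label{PZERO}
P_0(f)=\text{const}\cdot\prod_{j=1}^b\Res(f|_{\Pi_j}),
\end{equation}
where $\Res$ is the classical resultant on $\CP^n$.

For $t\neq0$, let $\|\cdot\|_{(t)}$ be the quotient norm on $V_N$ under $f\mapsto(g_tf)|_X$, and let $\lambda_{(t)}$ be the associated Lebesgue measure. The Gaussian measure of this norm has potential
$$v_t=\log\frac{|y/t|^2+|x|^2}{|(y,x)|^2_h}\in\hcal,$$
which does not depend on $N$. For fixed $t$ we have
\begin{equation}\label{QUOT}
e^{-CN}\|s\|\le\|s\|_{(t)}\le e^{CN}\|s\|,\qquad\lambda\le e^{a_N(\ecal(v_t)+o(1))}\lambda_{(t)}.
\end{equation}
Indeed $|s|^2e^{-Nv_t}\le\|s\|_{(t)}^2$, so $\|s\|_{v_t}^2\le d\,\|s\|^2_{(t)}$. This gives the first inequality and, with (P2), the last. For the middle one, note that restriction from $\ocal(\C^{M+1})$ to the holomorphic functions on the cone over $X$ is onto. By the open mapping theorem, $s$ has an extension bounded by $e^{CN}\|s\|$ on the unit polydisc. We take its homogeneous part of degree $N$.

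\begin{lem}\label{GAP}
There is a function $\chi(t)$, independent of $N$ and tending to $0$ as $t\to0$, such that $\E\log|P_t|^2-\E\log|P_0|^2=ND\,\chi(t)$.
\end{lem}

\begin{proof}
By Lemma \ref{MEAN},
$$\frac{\E\log|P_t|^2}{ND}=(n+1)\ecal(v_t)-\frac{e_N}{ND}\log|t|^2-(n+1)\ecal(\phi_*).$$
The left side is radial and subharmonic on $\C$, and finite at $0$. So it is continuous at $0$. There is at most one number $\beta$ for which $(n+1)\ecal(v_t)-\beta\log|t|^2$ has a finite limit at $0$. Hence $e_N/ND$ does not depend on $N$, and the lemma follows.
\end{proof}

\subsection{Degeneration to a product of linear forms}

\begin{lem}\label{LAMBDA}
Fix $t\ne0$ and give $V_N^{n+1}$ the norm $\|\cdot\|_{(t)}$. Then
$$\Lambda_{\theta,\tau}(R)\le\exp\big(\theta ND\,\chi(t)+o(N^{n+1})\big)$$
in each of the following cases: {\rm (a)} $\theta=(1-1/N)/n!$ and $\tau=r_N^5$; {\rm (b)} $\theta=\theta_0$ and $\tau=0$.
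\end{lem}

\begin{proof}
For $\alpha=(\alpha_0,\alpha')\in\Z_{\ge0}^{1+n}$ with $|\alpha|=N$, let $\binom N\alpha$ be the multinomial coefficient. Expand
$$f_i(y,x)=\sum_\alpha\binom N\alpha^{1/2}y^{\alpha'}f_{i,\alpha}(x),\qquad0\le i\le n.$$
This is an orthogonal decomposition into blocks $f_{i,\alpha}$, which are independent Kostlan forms of degree $\alpha_0$. The coefficients of $f_i|_{\Pi_j}$ are $\binom N\alpha^{1/2}f_{i,\alpha}(w_j)$, and $f|_{\Pi_j}$ is a Kostlan system on $\CP^n$.

Scale the blocks by the weights of Lemma \ref{MONO} in the Appendix. By \eqref{PZERO}, the resulting initial form $Q$ of $P_0$ is a constant multiple of
$$Q_1=\prod_{i,\alpha}\ell_{i,\alpha}^{\,m_{i,\alpha}},\qquad\ell_{i,\alpha}=\prod_{j=1}^bf_{i,\alpha}(w_j),\qquad0\le m_{i,\alpha}\le n! .$$
By Lemma \ref{NOLOSS}, applied on each $\Pi_j$, we have $\E\log|P_0|^2\le\E\log|Q|^2+o(N^{n+1})$. Using Lemma \ref{PREKOPA} twice, and Lemma \ref{GAP}, we get
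$$\Lambda_{\theta,\tau}(R)=\Lambda_{\theta,\tau}(P_t)\le\Lambda_{\theta,\tau}(Q_1)\exp\big(\theta ND\,\chi(t)+o(N^{n+1})\big).$$
Let $\tau'$ be $\tau$ divided by the number of blocks, which is $O(N^n)$. Each block can be perturbed separately by $\tau'$, and $\E\log|Q_1|^2\le0$. So
$$\Lambda_{\theta,\tau}(Q_1)\le\prod_{i,\alpha}\E\,(\ell_{i,\alpha}^{\tau'})^{-2\theta m_{i,\alpha}}.$$
It remains to show that this product is at most $e^{o(N^{n+1})}$.

In case (b), H\"older's inequality bounds each factor by $\Gamma(1-b\theta_0m_{i,\alpha})\le\Gamma(1/2)$.

In case (a), note that the $b$ variables $f_{i,\alpha}(w_j)$ have covariance matrix $(\langle w_j,w_l\rangle^{\alpha_0})$. There is $k_0$, independent of $N$, such that its eigenvalues lie in $[\frac12,2]$ when $\alpha_0\ge k_0$. Since $\theta m_{i,\alpha}\le1-1/N$, such a block contributes at most $C\,\Gamma(1/N)^b\le CN^b$. There are $O(N^{n-1})$ blocks with $\alpha_0<k_0$. For these, $\ell_{i,\alpha}$ is one of $k_0$ fixed nonzero polynomials of degree $b$, and by \eqref{FOURIER} the factor is at most $C(\tau')^{-2b}$. The product is therefore at most $\exp O(N^n\log N+N^{n-1}N^{3/2})$.
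\end{proof}

\subsection{Completion of the proof of Theorem \ref{MOM}}

Case (b) with $t=1$, together with Lemma \ref{MEAN}, proves (II) for the Gaussian measure of $\|\cdot\|_{(1)}$. By \eqref{QUOT} and the homogeneity of $R$, passing to $\gamma$ costs a factor $e^{O(N^{n+1})}$.

We turn to (I). Let $\theta,\tau$ be as in case (a), and let $k=(n+1)D$. By dilation invariance we may replace $S_N$ by $S'=r_N^2S_N$. On $S'$ we have $\|c\|\le r_N$ and $\dist(c,\{R=0\})\ge r_N^3$. Factoring $R$ along a complex line gives
\begin{equation}\label{LINE}
|R(c+c')|\le|R(c)|\,\big(1+\|c'\|/r_N^3\big)^k,\qquad c\in S'.
\end{equation}
By \eqref{NORM}, the maximum of $\log|R|$ on the unit ball is at least $-CN^n\log N$. So \eqref{LINE} and \eqref{SUBMEAN} give $-CN^{n+3/2}\le\log|R|\le0$ on $S'$. Since $d/D-\theta=O(1/N)$, replacing the exponent $d/D$ by $\theta$ costs a factor $e^{O(N^{n+1/2})}$.

Fix $t\neq0$ and form $R^\tau$ in the norm $\|\cdot\|_{(t)}$. By \eqref{QUOT} and \eqref{LINE}, on $S'$ we have $\|c\|_{(t)}\le1$ and $R^\tau\le2|R|$. Lemmas \ref{LAMBDA} and \ref{MEAN} therefore give
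$$\int_{S'}|R|^{-2\theta}d\lambda_{(t)}^{n+1}\le C\,\E\,(R^\tau)^{-2\theta}\le\exp\Big(\theta ND\big(\chi(t)-(n+1)\ecal(v_t)+o(1)\big)\Big).$$
Now pass from $\lambda_{(t)}$ to $\lambda$ by \eqref{QUOT}. Since $\theta ND\sim a_N$, the terms in $\ecal(v_t)$ cancel, and the integral in (I) is at most $e^{a_N(\chi(t)+o(1))}$. This holds for every $t\ne0$, and $\chi(t)\to0$. \qed

\section{LDP for the Chow ensembles: Proof of Theorem \ref{LD}}

\subsection{Exponential moments of the height}

\begin{mainprop}\label{MASTER}
For every $v\in\hcal$,
$$\int_{T_N}e^{-a_NH_v(s)}\,d\lambda^n(s)\le e^{-a_N(\ecal(v)+o(1))}.$$
\end{mainprop}

\begin{proof}
Given $s\in T_N$, let $A_s$ be the set of $s_0\in V_N$ such that
$$\|s_0\|_v^2\le N^{n+1}\quad\text{and}\quad|s_0(\zeta_j)|^2e^{-Nv(\zeta_j)}\ge N^{-n-1}\ \text{ for all }j.$$
By (P1) and a union bound, $\gamma_v(A_s)\ge\frac12$. So $\lambda(A_s)\ge e^{a_N(\ecal(v)+o(1))}$ by (P2), uniformly in $s$.

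Let $s_0\in A_s$. Then $|s_0|\ge e^{-CN}$ within distance $\eps_N^{5/2}$ of each $\zeta_j$. With \eqref{LOJ}, this shows that $|(s_0,s)(z)|\ge\eps_N^4$ on all of $X$. By (P1), the distance from $(s_0,s)$ to any tuple with a common zero is at least $\eps_N^4/2$. Thus $(s_0,s)\in S_N$. Also $|s_0|^2\le2N^{n+1}e^{Nv}$, so \eqref{RH} gives
$$|R(s_0,s)|^{-2d/D}\ge\exp\big(-a_NH_v(s)-CN^n\log N\big).$$
Integrate over $s_0\in A_s$ and then over $s\in T_N$, and apply Theorem \ref{MOM} (I).
\end{proof}

We now show that both local rates of the measures
$$Q_N(B)=\int_{G_N}{\bf 1}_B(\mu_W)\,e^{-a_NH(W)}\,dW$$
equal $\ecal^*$.

\subsection{LD upper bound}

Let $s$ have law $\gamma^n$. Its span $W$ has law $dW$ and is independent of its Gram matrix. With probability $1-o(1)$, that matrix has eigenvalues in $[1,2d]$. On this event $H(s)=H(W)+o(1)$ by \eqref{GLN}, and $W\in G_N$ implies $s\in T_N$. Since $\gamma\le\lambda$, Proposition \ref{MASTER} gives
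$$\int_{G_N}e^{-a_NH_v(W)}\,dW\le e^{-a_N(\ecal(v)+o(1))}.$$
Hence
$$\limsup_N\frac{\log Q_N(B(\mu,\delta))}{a_N}\le-\ecal(v)+\sup_{\mu'\in B(\mu,\delta)}\int v\,d\mu'.$$
Letting $\delta\to0$ and optimizing in $v$, we get $\underline I\ge\ecal^*$.

\subsection{LD lower bound}

Fix $v\in\hcal$. Let $d_vW$ be the invariant probability measure for $\|\cdot\|_v$, and let $H^v(W)$ be the value of $H$ at a $\|\cdot\|_v$-orthonormal basis of $W$. By \eqref{GLN}, the measure $e^{-a_NH(s)}d\lambda_v^n(s)$ is $GL_n$-invariant. In polar coordinates it is the product of a Haar measure on $GL_n$, normalized in a way depending only on $n$ and $d$, with $e^{-a_NH^v(W)}d_vW$. Comparing $v$ with $0$ by means of (P2), we obtain
\begin{equation}\label{CHANGE}
e^{-a_NH(W)}\,dW=e^{a_N(n\ecal(v)+o(1))}\,e^{-a_NH^v(W)}\,d_vW .
\end{equation}

Realize $d_vW$ as the law of the span of a system $s$ with law $\gamma_v^n$. With probability $1-o(1)$, we have $H^v(W)=H(s)+o(1)$ as above, $\|s\|\le e^{CN}$, and $\tv(s)\ge\eps_N^{1/2}$ by Lemma \ref{TRANS}. The last two conditions imply $W\in G_N$. So Lemma \ref{LLN} (ii) and \eqref{CHANGE} give
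$$Q_N(B)\ge e^{-a_N(\ecal^*(\MA(v))+o(1))}\quad\text{for every open }B\ni\MA(v).$$
By (P3) and (P4), this gives $\overline I\le\ecal^*$ on all of $\mcal(X)$.

\subsection{The normalizing constant and properties of the rate function}

The functional $\ecal^*$ is lower semicontinuous, and its minimum is $\ecal^*(\mu_\omega)=0$. By compactness, $Q_N$ has total mass $e^{o(a_N)}$. This proves (I).

For (II), put $J(\mu)=\sup_K(U^\mu-q)$. The functions $U^\mu$ are $\omega_{FS}$-psh, so $J(\mu)=\sup(U^\mu-q_K)$, the supremum being over all of $\check{\mathbb P}^M$. The function $\xi\mapsto\log|\xi(z)|_h^2$ depends continuously on $z$ in $L^1$. Hence $\mu\mapsto U^\mu$ is continuous into $L^1$. By \eqref{REG} and Hartogs' lemma, $J$ is finite and continuous.

We have $\log|\Ch_W|^2=D\,(H(W)+U^{\mu_W})$. So by \eqref{BM},
$$\|\Ch_W\|_{q,\nu}^{-2Nd/D}=e^{-a_N(H(W)+J(\mu_W)+o(1))}$$
uniformly in $W$. The unnormalized measures thus have both local rates equal to $\ecal^*+J=I^{q,K}$. It follows that $a_N^{-1}\log Z_N\to-\inf I^{q,K}$, and the LDP holds.

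Both $J$ and $\ecal^*$ are convex. Suppose that $\mu_0,\mu_1$ have finite energy and that $\ecal^*$ is affine on the segment between them. Let $\mu$ be the midpoint. Then $v_\mu$ maximizes $\ecal(v)-\int v\,d\mu_i$ for $i=0,1$, and (P3) gives $\mu_0=\mu_1$. So the minimizer of $I^{q,K}$ is unique. \qed

\section{The Gaussian ensemble: Proof of Theorems \ref{GAUSS} and \ref{PROD}}

\subsection{Ill-conditioned zeros}

We call a sequence of events {\it negligible} if $a_N^{-1}$ times the logarithm of their probability tends to $-\infty$. For instance, $\{\|s\|>N^{n+1}\}$ is negligible under $\gamma^n$. The complement of $T_N$ is not negligible, but we show that it can be avoided by a perturbation which hardly moves $\mu_s$. Put $\rho=\exp(-N^{6/5})$, and call a zero $\zeta$ of $s$ {\it bad} if $\sigma(\nabla s(\zeta))<\rho$.

\begin{lem}\label{BAD}
For each $\eta>0$, the event that $s$ has more than $\eta D$ bad zeros is negligible under $\gamma^n$.
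\end{lem}

\begin{proof}
We may restrict to $\|s\|\le N^{n+1}$. Put $\delta=\exp(-N^{11/10})$ and $k=\lceil\theta_0\eta D/4\rceil$. Let $\Phi_z\in V_N$ be the coherent state which represents evaluation at $z$ in a unit frame, so that $\|\Phi_z\|^2=B_0(z)$. Call $(z_1,\dots,z_k)$ {\it free} if each $\Phi_{z_j}$ is at distance more than $\delta$ from the span of the preceding ones.

For a free tuple, the Gram determinant of the $\Phi_{z_j}$ is at least $\delta^{2k}$. So $(s(z_1),\dots,s(z_k))$ has density at most $\delta^{-2nk}$. At a bad zero, $|\det\nabla s|^2\le e^{CN}\rho^2$. By the Kac--Rice formula, the expected number of free $k$-tuples of bad zeros is at most $(e^{CN}\rho^2\delta^{-2n})^k\le\rho^k$. The existence of such a tuple is therefore negligible.

Let $\Omega$ be the event that there are more than $\eta D$ bad zeros but no such tuple. For $s\in\Omega$, a greedy choice gives a subspace $A\subset V_N$ of dimension less than $k$ with $\dist(\Phi_\zeta,A)\le\delta$ for every bad $\zeta$. Let $s_0$ have law $\gamma$ and be independent of $s$. With conditional probability at least $\delta^{2k}/(6\,k!)$, its component in $A$ has norm at most $\delta$ and its component in $A^\perp$ has norm at most $\sqrt{2d}$. In that case $|s_0|^2\le Cd\,\delta^2$ at the bad zeros, and $|s_0|^2\le Cd$ everywhere.

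By Lemma \ref{LLN} (i), $H(s)\le C$. So \eqref{RH} gives $|R(s_0,s)|^2\le\delta^{\eta D}$. By Theorem \ref{MOM} (II) and Markov's inequality,
$$\gamma^n(\Omega)\,\frac{\delta^{2k}}{6\,k!}\le\delta^{\theta_0\eta D}e^{CN^{n+1}}.$$
Hence $\gamma^n(\Omega)\le\exp(-N^{n+11/10}/C)$.
\end{proof}

Let $T_N'=\{s\in T_N:\|s\|\le2N^{n+1}\}$.

\begin{lem}\label{REDUCE}
For each Borel set $B\subset\mcal(X)$ and each $\eta>0$, up to the probability of a negligible event,
$$\gamma^n\{\mu_s\in B\}\le2\,\gamma^n\{s\in T_N':\ \dist(\mu_s,B)\le\eta\}.$$
\end{lem}

\begin{proof}
Let $s,s'$ be independent with law $\gamma^n$, and put $\kappa=\rho^5$. Then $\tilde s=\sqrt{1-\kappa^2}\,s+\kappa s'$ also has law $\gamma^n$. Fix $s$ with $\|s\|\le N^{n+1}$ and with at most $\eta'D$ bad zeros. By Lemma \ref{TRANS}, with conditional probability at least $\frac12$ we have $\tilde s\in T_N'$ and $\|\tilde s-s\|_{C^1}\le\rho^4$. By Lemma \ref{IFT}, the zeros of $s$ which are not bad are $\rho^{9/4}$-separated, and each of them has a zero of $\tilde s$ within distance $\rho^{5/2}$. So $\dist(\mu_s,\mu_{\tilde s})\le\eta'\operatorname{diam}X+o(1)$. Take $\eta'$ small and apply Lemma \ref{BAD}.
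\end{proof}

\subsection{Proof of Theorem \ref{GAUSS}}

Let $v,\psi\in\hcal$. On $T_N'$, Lemma \ref{LLN} (i) for the norm $\|\cdot\|$ gives $H_\psi(s)\le\int\psi\,d\mu_\omega+o(1)$. Equivalently,
$$H_v(s)\le\int\psi\,d\mu_\omega+\int(v-\psi)\,d\mu_s+o(1).$$
By Proposition \ref{MASTER}, the bound $\gamma\le\lambda$, and Lemma \ref{REDUCE},
$$\underline I(\mu)\ge\ecal(v)-\int v\,d\mu+\int\psi\,d(\mu-\mu_\omega).$$
Taking suprema gives $\underline I\ge I_-$.

Next let $v\in\hcal$ with $\sup v=0$. Then $\|s\|\le C\|s\|_v$. So by (P2), on the set $\{\|s\|_v^2\le2nd\}$ we have $\gamma^n\ge e^{a_N(n\ecal(v)+o(1))}\gamma_v^n$. This set has $\gamma_v^n$-probability $1-o(1)$. By Lemma \ref{LLN} (ii), every neighborhood of $\MA(v)$ has probability at least $e^{a_N(n\ecal(v)+o(1))}$. With (P4), this gives $\overline I\le I_+$. Since $I_-\ge\ecal^*$, the statement about finiteness follows from (P3).

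It remains to treat the cases of equality. By (P4), the supremum in $I_-$ may be taken over all $\omega$-psh $\psi$. Let $v=v_\mu$ be smooth with $\sup v=0$, and suppose that $v$ vanishes on the divisor of $f\in H^0(X,L^k)$. Take $\psi=k^{-1}\log|f|^2$. Integration by parts and the Poincar\'e--Lelong formula give
\begin{equation}\label{IBP}
\int\psi\,d(\mu-\mu_\omega)=-\frac1b\sum_{j=0}^{n-1}\int v\,\omega_v^j\wedge\omega^{n-j}=\int v\,d\mu-(n+1)\ecal(v).
\end{equation}
Adding $\ecal^*(\mu)=\ecal(v)-\int v\,d\mu$, we get $I_-(\mu)\ge-n\ecal(v)=I_+(\mu)$.

If $n=1$ and $v=v_\mu$ has finite energy, then $\int\psi\,d(\mu-\mu_\omega)=\int v\,d(\MA(\psi)-\mu_\omega)$. The supremum of this over $\psi$ is $\sup v-\int v\,d\mu_\omega$. So $I_-(\mu)=\sup v-\ecal(v)=I_+(\mu)$. \qed

\subsection{Proof of Corollary \ref{BALL}}

On $\C^n\subset\CP^n$ consider the $\omega$-psh functions
$$\psi=-\log(1+|z|^2),\qquad u=\psi+\log\max(|z|^2,r^2).$$
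We have $\int\psi\,d\mu_\omega=-\hn_n$, and $\MA(u)$ is carried by the sphere $|z|=r$. The function $u$ is bounded, is smooth near the hyperplane at infinity, and vanishes on it. So \eqref{IBP} applies to $u$, and it gives $(n+1)\ecal(u)=\log r^2-\hn_n$. If $\mu$ is supported in the ball, then
$$I_-(\mu)\ge\ecal(u)+\int(\psi-u)\,d\mu+\hn_n=\frac n{n+1}(\hn_n-\log r^2).$$
Such measures form a compact set, so Theorem \ref{GAUSS} gives the upper bound.

For the lower bound, write $s=\sum_{k=0}^N\binom Nk^{1/2}f_k$. Here the $f_k$ are independent $n$-tuples of Kostlan forms of degree $k$ on $\C^n$. They lie in spaces of dimension $p_k=n\binom{k+n-1}{n-1}$, and $|f_k(z)|\le\|f_k\|\,|z|^k$. The $n$ components of $f_N$ are sections over $\CP^{n-1}$, where $|f_N|$ has Lipschitz constant at most $CN\|f_N\|$. So the Fubini argument of Lemma \ref{TRANS} gives $C_1>0$ such that, with probability at least $\frac12$, $|f_N(z)|\ge N^{-C_1}|z|^N$ for all $z$. Suppose in addition that
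$$\|f_k\|\le\tau_k:=N^{-C_1-2}\binom Nk^{-1/2}r^{N-k}\qquad\text{for all }k<N.$$
Then $s$ has no zero in $|z|\ge r$ or at infinity. As $\tau_k\le1$, the $k$th condition has probability at least $\tau_k^{2p_k}/(3\,p_k!)$. By Stirling's formula, $-N^{-n-1}$ times the logarithm of the product of these numbers tends to
$$n\int_0^1\frac{x^{n-1}}{(n-1)!}\Big(-x\log x-(1-x)\log\big((1-x)r^2\big)\Big)dx=\frac{n(\hn_n-\log r^2)}{(n+1)!}.$$
This is the required lower bound. \qed

\subsection{Proof of Theorem \ref{PROD}}

We identify a K\"ahler potential $v$ on $\Sigma$ with its pull-back. Its Monge--Amp\`ere measure on $X$ is $\MA_\Sigma(v)\otimes\mu_{\omega_Y}$, and its energy on $X$ equals its energy on $\Sigma$. So the lower bound follows from Theorem \ref{GAUSS} and (P4).

For the upper bound, let $R_Y$ be the normalized resultant of $Y$. It has degree $D_Y$ in each of its $n$ arguments. The eliminant $x\mapsto R_Y(s(x,\cdot))$ is a section of $L_\Sigma^{nND_Y}$, a line bundle of degree $D$. For almost every $s$ the zeros lie in distinct fibers, since two points of one fiber impose $2n$ conditions and move in a family of dimension $2n-1$. Hence
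$$u_s(x)=\frac{1}{nND_Y}\log|R_Y(s(x,\cdot))|^2$$
satisfies $\MA_\Sigma(u_s)=\pi_*\mu_s$. By \eqref{SUBMEAN}, $u_s\le o(1)$ for $s\in T_N'$.

Let $\mu=\MA_\Sigma(u)\in\mcal(\Sigma)$ with $\sup u=0$, and let $v>u$ be a K\"ahler potential on $\Sigma$. By Hartogs' lemma, there is a ball $B$ about $\mu$ such that, for large $N$, the set $\{s\in T'_N:\pi_*\mu_s\in B\}$ lies, up to a null set, in
$$A=\{s\in T_N':\ u_s\le v\}.$$
We claim that $\lambda_v^n(A)\le e^{o(N^{n+1})}$. Granting this, (P2) gives $\gamma^n(A)\le e^{a_N(n\ecal(v)+o(1))}$. By Lemma \ref{REDUCE}, the local rates at $\mu$ are at least $-n\ecal(v)$. As $v$ decreases to $u$, this tends to $nI_\Sigma(\mu)$, which proves the theorem.

To prove the claim, write $V_N=H^0(\Sigma,L_\Sigma^N)\otimes H^0(Y,L_Y^N)$. Let $f_1,\dots,f_p$ be a $\|\cdot\|_v$-orthonormal basis of the first factor, so that $p=O(N)$. For ${\bf x}\in\Sigma^p$ put
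$$\Delta({\bf x})=\big|\det\big(f_i(x_j)e^{-Nv(x_j)/2}\big)\big|^2,\qquad y_j=s(x_j,\cdot)\,e^{-Nv(x_j)/2},$$
using unit frames at the $x_j$. Let $A_{\bf x}$ be the set of $s\in A$ such that every $x_j$ is at distance at least $\eps_N$ from every $\pi(\zeta_l)$. If $s\in A_{\bf x}$, then $|R_Y(y_j)|\le1$, and by \eqref{LOJ} each $y_j$ lies in the set $S_N$ of $Y$. By Theorem \ref{MOM} (I) for $Y$, these conditions confine each $y_j$ to a set of volume at most $e^{o(N^n)}$. The linear map $s\mapsto(y_1,\dots,y_p)$ has Jacobian $\Delta({\bf x})^{nd/p}$. Therefore
$$\lambda_v^n(A_{\bf x})\le e^{o(N^{n+1})}\quad\text{uniformly for }\Delta({\bf x})\ge e^{-p}/4 .$$

Finally, choose ${\bf x}$ at random with law proportional to $\Delta\cdot\MA_\Sigma(v)^{\otimes p}$. This measure has total mass $p!/p^p\ge e^{-p}$, so $\Delta({\bf x})\ge e^{-p}/4$ with probability at least $\frac34$. Each $x_j$ has law $B_v\MA_\Sigma(v)$. So any given $s\in A$ lies in $A_{\bf x}$ with probability $1-O(pD\eps_N^2)$. The claim follows from Fubini's theorem. \qed

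\section{Appendix on the classical resultant}

Let $\Res$ be the resultant of $n+1$ forms $f_i=\sum_{|\alpha|=N}c_{i,\alpha}z^\alpha$ on $\CP^n$. It has integer coefficients, and $\Res(z_0^N,\dots,z_n^N)=1$.

\begin{lem}\label{MONO}
For suitable integer weights on the $c_{i,\alpha}$, the initial form of $\Res$ is a monomial $\mathfrak m=\kappa\prod c_{i,\alpha}^{m_{i,\alpha}}$ with $|\kappa|\ge1$ and $0\le m_{i,\alpha}\le n!$.
\end{lem}

\begin{proof}
The coordinates $x_k=\alpha_k+\dots+\alpha_n$ identify the exponents with the lattice points of the simplex $N\ge x_1\ge\dots\ge x_n\ge0$. The hyperplanes $x_k\in\Z$ and $x_k-x_l\in\Z$ cut it into unimodular simplices $\sigma$. The vertices of each of them are
$$a_i(\sigma)=a+e_{\varpi(1)}+\dots+e_{\varpi(i)},\qquad0\le i\le n,$$
for some $a\in\Z^n$ and some permutation $\varpi$. This triangulation is coherent: its cells are the domains of linearity of the sum of the absolute values of the affine functions defining the hyperplanes that meet the simplex.

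For a coherent unimodular triangulation, the corresponding initial form of the resultant is a constant multiple of $\prod_\sigma\det(c_{i,a_j(\sigma)})_{i,j=0}^n$ \cite[Ch.~8, \S3]{GKZ}. Refine the weights by giving $c_{i,\alpha}$ the secondary weight $-i(x_1+\dots+x_n)$. By the rearrangement inequality, the initial term of each determinant is $\prod_ic_{i,a_i(\sigma)}$. So $m_{i,\alpha}$ is the number of simplices whose $i$th vertex is $\alpha$. There is at most one such simplex for each $\varpi$. The coefficient $\kappa$ is a nonzero integer.
\end{proof}

\begin{lem}\label{NOLOSS}
For independent Kostlan forms, $\E\log|\Res|^2\le\E\log|\mathfrak m|^2+o(N^{n+1})$.
\end{lem}

\begin{proof}
Let $\rho_n=\E\log|\Res|^2$ on $\CP^n$, so that $\rho_0=-c_0$. We have
$$|\Res(z_0^N,f_1,\dots,f_n)|=\big|\Res\big(f_1|_{z_0=0},\dots,f_n|_{z_0=0}\big)\big|^N .$$
Compare $f_0=z_0^N$ with a Kostlan form $f_0$, using \eqref{RH}, \eqref{EK} and \eqref{AVG}. Since $\int\log(|z_0|^2/|z|^2)\,\omega_{FS}^n=-\hn_n$, we get $\rho_n=N\rho_{n-1}+\hn_nN^{n+1}-c_0N^n$. Hence
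$$N^{-n-1}\rho_n\to\hn_1+\dots+\hn_n=(n+1)(\hn_{n+1}-1).$$

On the other hand, $c_{i,\alpha}$ has variance $\binom N\alpha$, so
$$\E\log|\mathfrak m|^2\ge\sum_{i,\alpha}m_{i,\alpha}\log\binom N\alpha-CN^n .$$
Since $\sum_\alpha m_{i,\alpha}=N^n$, the nonnegative numbers $n!-m_{i,\alpha}$ have sum $O(N^{n-1})$. We may therefore replace each $m_{i,\alpha}$ by $n!$ at the cost of $O(N^n)$. By Stirling's formula, the resulting sum is asymptotic to $(n+1)N^{n+1}$ times the mean of $-\sum_{k=0}^nt_k\log t_k$ over the standard $n$-simplex. That mean is $\hn_{n+1}-1$.
\end{proof}

\end{document}
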